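\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Sec}{\mathfrak{S}^{r,t}_{g,d}(C)}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}

\title{Divisors of secant planes and Young tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tarasca's theorem on divisors of secant planes in the symmetric product of a general curve. The curve stays fixed throughout. Only three terms of the Porteous formula contribute to the class, and one partial fraction expansion adds them up. The coefficient in Tarasca's formula turns out to be a number of standard Young tableaux.
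\end{abstract}

\maketitle

Let $C$ be a general complex curve of genus $g$, with $n$-th symmetric product $C_n$. Write $G^r_d(C)$ for the variety of linear series $(L,V)$ of degree $d$ and dimension $r$, and put $\rho(g,r,d):=g-(r+1)(g-d+r)$. For $1\leq t\leq r$ and $n\geq t+1$, consider the determinantal scheme
\[
\Sigma:=\left\{ (D,(L,V))\in C_n\times G^r_d(C) \,:\, {\rm rank}\left(V\to H^0(L|_D)\right)\leq t \right\}.
\]
Its image $\Sec$ under the projection $\pi$ to $C_n$ consists of the divisors which lie on a $(t-1)$-plane for some $\mathfrak{g}^r_d$. One expects a hypersurface when $\rho(g,r,d)=(n-t)(r+1-t)-1$. As usual for such loci, its components are counted with their multiplicities in the cycle $\pi_*[\Sigma]$ (see the remark at the end).

Let $x$ be the class of the divisor $p+C_{n-1}$, for $p\in C$, and let $\theta$ be the class induced on $C_n$ by the theta divisor of the Jacobian. We prove the following statement.

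\begin{thm}
\label{main}
Let $g,d\geq 2$, $1\leq t\leq r$, and $n\geq t+1$ satisfy $\rho(g,r,d)=(n-t)(r+1-t)-1$ and $s:=g-d+r\geq 1$. For a general curve $C$ of genus $g$, the locus $\Sec$ is non-empty and of pure codimension one in $C_n$. Its class in $H^2(C_n,\mathbb{Q})$, and hence in $N^1_{\mathbb{Q}}(C_n)$, is
\[
\left[\Sec\right]=f^\mu\left(\theta-\frac{g}{n}x\right),
\]
where $f^\mu$ is the number of standard Young tableaux of shape
\[
\mu:=\left((s+n-t)^{r-t},\ s+n-t-1,\ s^{t-1},\ s-1\right),
\]
exponents denoting repeated parts. Explicitly,
\begin{equation}
\label{explicit}
f^\mu= g! \cdot n\, \frac{\prod\limits_{i=2}^t \dfrac{i! \, (n-i)}{(s-1+i)!}
\cdot \prod\limits_{j=2}^{r+1-t} \dfrac{j!\, (n+j)!}{(s+n-1+j)!\, (n-t-1+j)!\,(n-1+j)}} {g\,(s-1)!\,(s+n-1)!\,(t-1)!\,(r-t)!}.
\end{equation}
\end{thm}

This is due to Tarasca \cite[Theorem 1]{Tar}, and for $r=1$ to Farkas and Verra \cite{FV}. In \cite{Tar} the curve is very general, and one of four numerical conditions is imposed in order to know that $\Sigma$ is non-empty. Each of the four includes $s\geq 1$, so Theorem \ref{main} covers them all. For us non-emptiness is a consequence of the formula. When $t<r$, it also follows from the recent existence theorem of Cela and Lian \cite{CL}.

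The proof in \cite{Tar} passes through moduli spaces. It starts from the formula for pointed Castelnuovo numbers \cite{FT}, itself the outcome of a long determinant computation. It then evaluates a second determinant, applies the Eisenbud--Harris description of pointed Brill--Noether classes on $\Mbar_{g,1}$, finds coefficients of a divisor class on $\Mbar_{g,n}$ by test curves, and finally restricts to $C_n$. We need none of these steps, and we do not discuss the class on $\Mbar_{g,n}$.

Instead, we apply the Porteous formula on $C_n\times G^r_d(C)$. Since the answer has degree two in the cohomology of $C_n$, all terms but three can be discarded. The remaining three count Young tableaux, by the Harris--Tu formula \cite{HT}. Both formulae are standard tools for such problems (compare \cite{Far09, Cot}); the point is that the three terms need not be evaluated separately. The coefficient of $\theta$ is given by the branching rule for tableaux, and that of $x$ by Kerov's partial fraction expansion \cite{Ker}.

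The generality of $C$ enters only through two dimension statements, which also underlie \cite{Tar}:
\begin{itemize}
\item[(a)] $G^r_d(C)$ is smooth of dimension $\rho(g,r,d)$ (\cite[\S V.1]{ACGH});
\item[(b)] $\Sigma$ is empty or pure of dimension $n+\rho(g,r,d)-(n-t)(r+1-t)$, which here is $n-1$ (\cite[\S 2]{Far08}).
\end{itemize}

In \S \ref{tableaux} we collect what we need about tableaux, and in \S \ref{class} we compute the class of the effective divisor $\pi_*[\Sigma]$. In \S \ref{pure}, independently of this computation, we show by a minimum principle that the set $\Sec$ has no smaller components. Theorem \ref{main} follows in \S \ref{end}. The hypotheses of the theorem are in force throughout, and we set $q:=r+1-t$, so that
\begin{equation}
\label{genus}
(r+1)s+q(n-t)=g+1.
\end{equation}

\section{Young tableaux and linear series on the general curve}
\label{tableaux}

For a partition $\lambda=(\lambda_1,\dots,\lambda_{r+1})$, the number $f^\lambda$ of standard tableaux of shape $\lambda$ is given by the Frobenius formula
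\begin{equation}
\label{frob}
\frac{f^\lambda}{|\lambda|!}=\det\left(\frac{1}{(\lambda_i+j-i)!}\right)=\frac{\prod_{i<j}(l_i-l_j)}{\prod_i l_i!},
\qquad l_i:=\lambda_i+r+1-i.
\end{equation}
By (\ref{genus}), the partition
\[
\kappa:=\left((s+n-t)^{q-1},\ s+n-t-1,\ s^{t}\right)
\]
has size $g$. Let $f_i$ be the number of standard tableaux of shape $\kappa$ whose entry $g$ lies in row $i$, and put $f_0:=0$. Thus $f_i=f^\lambda$ if deleting a box from row $i$ leaves a partition $\lambda$, and $f_i=0$ otherwise. Only $f_{q-1}$, $f_q$, and $f_{r+1}=f^\mu$ can be non-zero.

\begin{lem}
\label{sums}
One has
\[
f^\kappa-f_q-f_{q-1}=f^\mu
\qquad\mbox{and}\qquad
(g-d+n-1)f^\kappa-g f_q+g f_{q-1}=\frac{g}{n}f^\mu.
\]
\end{lem}

\begin{proof}
The first identity says that $f^\kappa=\sum_i f_i$. For the second, we use a form of Kerov's expansion \cite[\S\S 2--3]{Ker}. With $l_i$ the numbers attached to $\kappa$ in (\ref{frob}), we claim that
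\[
u\prod_{i=1}^{r+1}\frac{u-l_i-1}{u-l_i}=u-(r+1)-\frac{g}{f^\kappa}\sum_{i=1}^{r+1}\frac{f_i}{u-l_i}.
\]
Indeed, the left side is $u-(r+1)+O(1/u)$ at infinity, its poles are simple, and by (\ref{frob}) its residue at $l_i$ is
\[
-l_i\prod_{j\neq i}\frac{l_i-1-l_j}{l_i-l_j}=-\frac{g f_i}{f^\kappa}.
\]
Now take $u=l_q+1=s+n$. The left side vanishes, $u-(r+1)=g-d+n-1$, and $u-l_i$ equals $-1$, $1$, $n$ for $i=q-1$, $q$, $r+1$ respectively.
\end{proof}

Put $J:={\rm Pic}^d(C)$ and $G:=G^r_d(C)$, and let $\iota\colon G\to J$ be the forgetful map. Let $\Theta$ be the theta class on $J$, and $\LL$ the Poincar\'e bundle on $C\times J$ which is trivial on $\{p\}\times J$. Fix $m\gg 0$, and let $\E$ and $\M_0$ be the bundles on $J$ obtained from $\LL$ with fibres $H^0(L(mp))$ and $H^0(L(mp)/L)$. Their ranks are $m+r+1-s$ and $m$, and $c(-\E)=e^{\Theta}$, $c(\M_0)=1$ (\cite[Chapters VII--VIII]{ACGH}). If $\V$ is the tautological subbundle on the Grassmann bundle ${\rm Gr}(r+1,\E)$, then $G$ is the zero scheme of $\V\to\M_0$. For a virtual bundle $\mathcal{B}$, write $\Delta_\lambda(\mathcal{B}):=\det(c_{\lambda_i+j-i}(\mathcal{B}))$. We use the Harris--Tu formula \cite{HT} in the following form.

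\begin{lem}
\label{HT}
Let $\nu$ be a partition with at most $r+1$ parts, and let $\lambda:=\nu+(s^{r+1})$. Then
\[
\iota_*\Delta_\nu(-\V)=f^\lambda\,\frac{\Theta^{|\lambda|}}{|\lambda|!}.
\]
\end{lem}

\begin{proof}
By (a), the class of $G$ in the Grassmann bundle is $c_{r+1}(\V^\vee)^m$. Since $\Delta_\nu(-\V)$ is the Schur polynomial in the Chern roots of $\V^\vee$, multiplying by this class adds $m$ to each of the $r+1$ parts of $\nu$. By the Gysin formula for Grassmann bundles \cite{JLP}, pushing forward to $J$ replaces $\V$ by $\E$ and subtracts ${\rm rank}\,\E-(r+1)=m-s$ from each part. The result is $\Delta_\lambda(-\E)$, which is evaluated by $c(-\E)=e^\Theta$ and (\ref{frob}).
\end{proof}

\section{The class of the incidence correspondence}
\label{class}

\begin{prop}
\label{push}
In $H^2(C_n,\mathbb{Q})$ one has $\pi_*[\Sigma]=f^\mu\left(\theta-\frac{g}{n}x\right)$.
\end{prop}

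\begin{proof}
Let $\F$ be the rank $n$ bundle on $C_n\times J$ obtained from $\LL$ with fibres $H^0(L|_D)$. Then $\Sigma$ is the locus in $C_n\times G$ where $\V\to\F$ has rank at most $t$. By (a) and (b), the Porteous formula \cite[Theorem 14.4]{Ful} applies. With $R$ the rectangular partition $((n-t)^q)$, it gives
\begin{equation}
\label{porteous}
[\Sigma]=\Delta_R(\F-\V)=\sum_{\alpha\subset R}\Delta_\alpha(\F)\,\Delta_{\alpha^c}(-\V).
\end{equation}
The second equality is the addition formula for Schur functions \cite[\S I.5]{Mac}, where $\alpha^c:=(n-t-\alpha_q,\dots,n-t-\alpha_1)$ is the complement of $\alpha$ in $R$.

To find the classes of $\F$, we pull back to $C^n\times J$; this is injective on rational cohomology. From \cite[\S VIII.2]{ACGH}, one has $c_1(\LL)=d\eta+\gamma$, where $\eta$ is the class of a point of $C$, $\gamma\in H^1(C)\otimes H^1(J)$, and $\gamma^2=-2\eta\Theta$. Let $\eta_i,\gamma_i$ be the copies of these classes for the $i$-th factor of $C^n$, and let $\delta_{ij}$ be the classes of the diagonals. Adding the points of $D$ one at a time filters $\F$ by line bundles with first Chern classes
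\[
\beta_i=d\eta_i-\sum_{j<i}\delta_{ij}+\gamma_i,\qquad i=1,\dots,n.
\]
Recall that $\sum_i\eta_i=x$ and $\sum_{j<i}\delta_{ij}=(g+n-1)x-\theta$ (\cite[\S VIII.5]{ACGH}), and put $\Gamma:=\sum_i\gamma_i$.

As $\pi_*[\Sigma]$ lies in $H^2(C_n)$, we may work modulo classes of K\"unneth degree at least three on $C^n$. Each $\beta_i$ has degree at least one on $C^n$, so the terms of (\ref{porteous}) with $|\alpha|\geq 3$ drop out. The term $\alpha=\emptyset$ vanishes because $|R|>\dim G$. Since $(\sum\beta_i)^2\equiv\Gamma^2$ and $\sum\beta_i^2\equiv\sum\gamma_i^2=-2x\Theta$, the three remaining terms involve
\begin{align*}
\Delta_{(1)}(\F)&=c_1(\F)=\theta-(g-d+n-1)x+\Gamma,\\
\Delta_{(2)}(\F)&=c_2(\F)\equiv \tfrac12\Gamma^2+x\Theta,\\
\Delta_{(1,1)}(\F)&=c_1(\F)^2-c_2(\F)\equiv\tfrac12\Gamma^2-x\Theta.
\end{align*}
By Lemma \ref{HT}, the corresponding classes $\iota_*\Delta_{\alpha^c}(-\V)$ are
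\[
f^\kappa\frac{\Theta^g}{g!},\qquad f_q\frac{\Theta^{g-1}}{(g-1)!},\qquad f_{q-1}\frac{\Theta^{g-1}}{(g-1)!}.
\]
If $(2)$ or $(1,1)$ is not contained in $R$, then $f_q=0$ or $f_{q-1}=0$ respectively, so these cases need no separate treatment.

It remains to integrate over $J$. A symplectic basis of $H^1(C)$ gives classes $a_k,b_k\in H^1(C_n)$ and $a'_k,b'_k\in H^1(J)$, for $k=1,\dots,g$, such that $\theta=\sum a_kb_k$, $\Theta=\sum a'_kb'_k$, and $\Gamma=\pm\sum(a_kb'_k-b_ka'_k)$. In $\Gamma^2$, the terms mixing two values of $k$ are killed by $\Theta^{g-1}$, and the others add up to $-2\sum a_kb_ka'_kb'_k$. Hence
\[
\int_J\frac{\Theta^g}{g!}=1,\qquad \Gamma\,\Theta^g=0,\qquad \int_J\frac{\Gamma^2}{2}\cdot\frac{\Theta^{g-1}}{(g-1)!}=-\theta,
\]
and therefore
\[
\pi_*[\Sigma]=f^\kappa\big(\theta-(g-d+n-1)x\big)+f_q\,(-\theta+gx)+f_{q-1}\,(-\theta-gx).
\]
By Lemma \ref{sums}, this equals $f^\mu\left(\theta-\frac{g}{n}x\right)$.
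\end{proof}

\section{The components of \texorpdfstring{$\Sec$}{S}}
\label{pure}

Here we show that $\Sec$ has no component of codimension two or more. The model is Steffen's theorem on images of degeneracy loci \cite{Ste}, whose application to Brill--Noether theory rests on the ampleness of $\E^\vee$ \cite{FL}. Our locus is defined by two rank conditions, so we argue directly, adapting Griffiths' method of studying the norm of a section of a positive bundle \cite{Gri}.

A Hermitian holomorphic bundle with Chern connection $\nabla$ and curvature $\Omega$ is {\it positive} (in the sense of Griffiths) if $\langle\Omega(v,\bar v)\xi,\xi\rangle>0$ for all non-zero $v$ and $\xi$. A holomorphic section $\xi$ along a disc with coordinate $\tau$ satisfies
\begin{equation}
\label{bochner}
\partial_\tau\partial_{\bar\tau}|\xi|^2=|\nabla_\tau\xi|^2-\langle\Omega(\partial_\tau,\partial_{\bar\tau})\xi,\xi\rangle.
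\end{equation}
Moreover, a vector in the fibre over a point extends to a local holomorphic section with $\nabla\xi=0$ at that point.

\begin{lem}
\label{minimum}
Let $\sigma$ be a holomorphic section of a positive bundle $\HH$ on a complex manifold $X$. Let $K\subset\HH$ be a closed analytic subset meeting every fibre, of pure codimension at most $\dim X$. Then the function $h(y):={\rm dist}(\sigma(y),K_y)$ has no positive local minimum on $X$.
\end{lem}

\begin{proof}
Suppose it has one at $y_0$. Let $k\in K_{y_0}$ be nearest to $\sigma(y_0)$, and extend $\sigma(y_0)-k$ to a local holomorphic section $\xi$ with $\nabla\xi(y_0)=0$. By (\ref{bochner}), the Levi form of $\log|\xi|$ is negative definite near $y_0$. The analytic set of pairs $(y,z)\in X\times\mathbb{C}$ with $\sigma(y)-z\xi(y)\in K$ has codimension at most $\dim X$ at $(y_0,1)$. It therefore contains a non-constant holomorphic disc $(y(\tau),z(\tau))$ centred at that point. For small $\tau$,
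\[
\log|z(\tau)|+\log|\xi(y(\tau))|\ \geq\ \log h(y(\tau))\ \geq\ \log h(y_0),
\]
with equality at $\tau=0$. The left side is superharmonic, hence constant by the minimum principle. Definiteness of the Levi form forces $y(\tau)$ to be constant, and then $z(\tau)$ is constant too, a contradiction.
\end{proof}

Let $\M$ be the bundle on $C_n\times J$ obtained from $\LL$ with fibres $H^0(L(mp)/L(-D))$, as in \cite[\S 1]{Tar}, and put $\HH:={\rm Hom}(\E,\M)$. The ingredients of the next lemma are known (see \cite{TW} for $L^2$ metrics on Picard bundles and \cite{Ume} for extensions), but we include the argument.

\begin{lem}
\label{positive}
Every $D\in C_n$ has a neighbourhood $U$ such that $\HH$ admits a positive metric on $U\times J$.
\end{lem}

\begin{proof}
The class $(d+m)\eta+\gamma$ is represented by a $(1,1)$-form vanishing on each $\{a\}\times J$, so $\LL(mp)$ has a metric which is flat on each $\{a\}\times J$. Fix an area form on $C$, and give $\E$ the $L^2$ metric. Let $\xi$ be a nowhere zero holomorphic section of $\E$ along an embedded disc in $J$. Applying (\ref{bochner}) to these flat line bundles gives
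\[
\partial_\tau\partial_{\bar\tau}\|\xi\|^2=\int_{a\in C}|\nabla_\tau\xi(a)|^2.
\]
Suppose this vanishes for some $\tau$. In a local holomorphic frame of $\LL(mp)$ one has $\nabla_\tau\xi=\partial_\tau\xi+\omega\xi$ with $\omega$ smooth, so $\partial_\tau\xi/\xi$ is locally bounded, hence holomorphic in $a$. Then the divisor of $\xi$ is stationary to first order, and so is its linear equivalence class. This is impossible, since the disc is embedded in $J$. Thus the integral is positive, and (\ref{bochner}) for $\E$ shows that $\E$ is negative, that is, $\E^\vee$ is positive.

On $\{D\}\times J$, the bundle $\M$ is an iterated extension of flat line bundles $\LL|_{\{a\}\times J}$, so $\HH$ is an iterated extension of positive bundles. On a compact manifold such an extension is positive: scaling an extension class by a small non-zero constant does not change the middle bundle, and makes its curvature arbitrarily close to that of the direct sum. Finally, extend the metric smoothly and multiply it by $e^{-N|w|^2}$, where $w$ denotes local coordinates on $C_n$ centred at $D$. By compactness of $J$, for $N\gg 0$ the result is positive in all directions at the points of $\{D\}\times J$, hence on some $U\times J$.
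\end{proof}

\begin{prop}
\label{nosmall}
Every irreducible component of $\Sec$ has codimension at most one in $C_n$.
\end{prop}

\begin{proof}
For $\varphi$ in a fibre of $\HH$, let $\varphi_0$ be its composition with the surjection $\M\to\M_0$, and define
\[
K:=\left\{\varphi\in\HH\,:\,\dim\ker\varphi_0\geq r+1,\ \dim\ker\varphi\geq q\right\}.
\]
The evaluation map $\sigma\colon\E\to\M$ has $\ker\sigma_0=H^0(L)$ and $\ker\sigma=H^0(L(-D))$ at $(D,L)$. Hence $\Sec$ is the image of $\sigma^{-1}(K)$ in $C_n$.

The set $K$ is locally trivial over $C_n\times J$. Its fibre is irreducible, being swept out by the linear spaces $\{\varphi:\varphi(W)=0,\ \varphi_0(V)=0\}$, which form a vector bundle over the variety of flags $W\subset V$ of dimensions $q$ and $r+1$. The condition on $\varphi_0$ has codimension $(r+1)s$. Where $\dim\ker\varphi_0=r+1$, the other condition says that the induced map from $\ker\varphi_0$ to the $n$-dimensional kernel of $\M\to\M_0$ has rank at most $t$, which has codimension $q(n-t)$. By (\ref{genus}), $K$ has pure codimension $g+1$.

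Suppose that $D$ is a general point of a component of $\Sec$ of codimension at least two, and take $U$ as in Lemma \ref{positive}. There is an embedded bidisc $B=\{|w_1|\leq 1,\ |w_2|\leq 1\}$ in $U$ which meets $\Sec$ only at its centre $D$. The continuous function $h(y)={\rm dist}(\sigma(y),K_y)$ on $B\times J$ vanishes at some point over $D$, and at no point over $B\setminus\{D\}$. In particular, $h\geq c$ on $\{|w_1|=1\}\times J$ for some $c>0$. For small $\varepsilon\neq 0$, the minimum of $h$ on $\{w_2=\varepsilon\}\times J$ is positive and less than $c$. It is therefore attained on the manifold $X=\{|w_1|<1,\ w_2=\varepsilon\}\times J$, of dimension $g+1$. This contradicts Lemma \ref{minimum}.
\end{proof}

\section{The divisor \texorpdfstring{$\Sec$}{S}}
\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
The class in Proposition \ref{push} is non-zero, so $\Sigma$ is non-empty, and it is pure of dimension $n-1$ by (b). By Proposition \ref{nosmall}, every component of $\Sec$ then has dimension $n-1$, and is the generically finite image of a component of $\Sigma$. So $\pi_*[\Sigma]$ is an effective divisor with support exactly $\Sec$, and Proposition \ref{push} gives its class.

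Formula (\ref{explicit}) is (\ref{frob}) written out for $\mu$. Indeed, $|\mu|=g-1$, and the numbers $l_1,\dots,l_{r+1}$ attached to $\mu$ form two groups,
\[
s-1+i\quad (i=0,2,3,\dots,t)\qquad\mbox{and}\qquad s+n-1+j\quad (j=0,2,3,\dots,q).
\]
Their factorials are the factorials involving $s$ in (\ref{explicit}). The differences within the first group multiply to $\frac{1}{(t-1)!}\prod_{i=2}^t i!$, those within the second to $\frac{1}{(r-t)!}\prod_{j=2}^q j!$, and those between the groups to
\[
n\prod_{i=2}^t(n-i)\cdot\prod_{j=2}^q\frac{(n+j)!}{(n-t-1+j)!\,(n-1+j)}.\qedhere
\]
\end{proof}

\begin{rem}
The multiplicities in $\pi_*[\Sigma]$ are implicit in \cite{Tar}, where the test curves count pairs of a divisor and a linear series, and they cannot be omitted. Take $g=n=4$. Every $\mathfrak{g}^2_5$ has the form $|K_C-a|$ with $a\in C$, so both $\mathfrak{S}^{1,1}_{4,4}(C)$ and $\mathfrak{S}^{2,2}_{4,5}(C)$ are supported on the set of special divisors of degree four. The formula gives $\theta-x$ for the first and $2(\theta-x)$ for the second. The factor two records the two choices of $a$ in the divisor of $|K_C-D|$.
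\end{rem}

\end{document}
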